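\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Determination of the interior of a rotating planet]{Determination of the equation of state and the hard core of a rotating planet from its gravity field or from its shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A rotating planet can be modeled by a solution of the Euler-Poisson equations, possibly surrounding a spherical hard core. We consider the inverse problem in the class of real analytic equations of state. We prove that the exterior gravity field and a nonzero angular velocity determine the equation of state and, for a compressible gas, the presence, radius and mass of the core. The shape of the surface alone determines the same information, up to a constant factor in the density. The rotation is not assumed to be slow. In particular, the only planets in this class with an ellipsoidal surface are the Maclaurin spheroids.
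\end{abstract}

\maketitle

\section{Introduction}

A self-gravitating gas with density $\rho$, pressure $p$ and velocity $\mathbf v$ obeys the Euler-Poisson system
\begin{equation}\label{EP}
\begin{cases}
\rho_t+\nabla\cdot(\rho\mathbf v)=0,\\
(\rho\mathbf v)_t+\nabla\cdot(\rho\mathbf v\otimes\mathbf v)+\nabla p=\rho\nabla V,
\end{cases}
\qquad V(\x)=\int\frac{\rho(\x')}{|\x-\x'|}\,d\x'.
\end{equation}
Write $\x=(x_1,x_2,z)$ and $r=\sqrt{x_1^2+x_2^2}$. For a barotropic gas, the equation of state can be given as a relation $\rho=f(u)$ between the density and the enthalpy $u=\int dp/\rho$. If the gas is axisymmetric and turns rigidly about the $z$-axis with angular velocity $\Omega$, then \eqref{EP} reduces to
\begin{equation}\label{bern}
u=V+\tfrac12\Omega^2r^2+\lambda
\end{equation}
in the gas, with $\lambda$ a constant. The direct problem is to find the body when $f$ is given. For this and related rotation laws it has been studied by Auchmuty and Beals \cite{AB}, Caffarelli and Friedman \cite{CF}, Li \cite{Li}, Jang and Makino \cite{JM}, and Strauss and Wu \cite{SW}, among others. Wu \cite{Wu} added a hard core, whose mass contributes to $V$, and proved existence and non-existence theorems for the resulting planets.

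The model in \cite{Wu} was motivated by evidence that giant planets have cores. Such evidence is indirect. One chooses an equation of state, solves the direct problem, and compares the outcome with the observed radius and gravity field, and the core that one finds depends on the choice \cite{Gu}. It is therefore natural to ask whether the exterior of a planet contains this information at all. \emph{Can two planets with different equations of state, or different cores, look exactly the same from outside?}

They can if $\Omega=0$, since a spherical body shows only its mass and radius. They also can if one drops the equilibrium condition, since many densities have the same exterior potential \cite{Is}. For rotating equilibria, the theory of figures of Clairaut and Radau extracts a few numbers, such as an approximate moment of inertia, from an expansion in $\Omega$; see \cite{Wa,Mo,Ra}. Hubbard \cite{Hu} proposed using the low gravity harmonics to estimate the density gradient near the surface. The exact question amounts to recovering the nonlinearity in $\Delta u=2\Omega^2-4\pi f(u)$ from the Cauchy data of a single solution. Beretta and Vogelius \cite{BV} solved a problem of this type for analytic nonlinearities in planar domains with a corner. In smooth domains even the affine case is tied to the Pompeiu problem \cite{Vo}. We do not know of an earlier uniqueness theorem for the equation of state of a rotating body.

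We prove that for analytic equations of state any nonzero rotation removes the ambiguity. The idea is to give the height imaginary values, $z=iy$. Since $u$ is even in $z$, it stays real, and it solves a semilinear wave equation in which $y$ is the time. The meridian of the surface continues to a curve $\Gamma$ in the $(r,y)$-plane. For a sphere this is the hyperbola $r^2-y^2=R^2$, which is never characteristic. We use positivity properties of the wave equation to show that, if $\Omega\neq0$, then $\Gamma$ becomes tangent to a characteristic at a finite point $P$. This point plays the role of the corner in \cite{BV}. Two different equations of state with the same Cauchy data on $\Gamma$ would create a singularity on the characteristic through $P$. That characteristic comes from the interior of the planet, and it carries no singularity.

Several ingredients have a history. Continuation of the potential into the attracting body was studied by Herglotz \cite{He}. The passage from elliptic to hyperbolic equations in the complex domain is a method of Lewy and Garabedian \cite{Ga}. That singularities issue from characteristic points is Leray's principle \cite{Le}, which Ebenfelt \cite{Eb} applied to the Pompeiu problem. The main new step here is to produce such a point on an unknown free boundary, and to control the nonlinear solution all the way to it.

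\section{Statement of Results}

We assume that the equation of state satisfies
\begin{equation}\label{f1}
f\text{ is positive, non-decreasing and real analytic on }(0,\infty),
\end{equation}
and that for small $w>0$
\begin{equation}\label{f2}
f(w)=\Phi(w^{\alpha_1},\dots,w^{\alpha_n}),
\end{equation}
where $\Phi$ is a convergent power series and $\alpha_1,\dots,\alpha_n>0$. Neither $\Phi$ nor the exponents are assumed known. Examples are all polytropes $f(w)=cw^\alpha$, the white dwarf law $f(w)=(2w+w^2)^{3/2}$, and liquids, for which $f(0+)>0$. A constant $f$ describes an incompressible fluid. We put $f(w)=0$ for $w\le0$.

Let $\rho$ be a bounded axisymmetric density vanishing outside an axisymmetric open set $D$. Let $\Omega>0$, and define $u$ on all of $\R^3$ by \eqref{bern}. We call this configuration a \emph{planet} if the following conditions hold.
\begin{enumerate}[(P1)]
\item $D$ is bounded and connected, and meets the $z$-axis. The core $K$ is either empty or a closed ball in $D$ centered on the axis.
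\item In $D\setminus K$ we have $u>0$ and $\rho=f(u)$, where $f$ satisfies \eqref{f1} and \eqref{f2}. On $\partial D$ we have $u=0$ and $\nabla u\ne0$.
\item If $K\neq\emptyset$, then $\rho$ is spherically symmetric in $K$, and its mean value $\rho_K$ there exceeds $\sup_{D\setminus K}\rho$.
\end{enumerate}
The condition $\nabla u\neq0$ says that the effective gravity does not vanish on the surface, so that the planet rotates below break-up. The Maclaurin spheroids \cite{Ch} and the rotating polytropes of \cite{JM} are planets without a core. When $K\ne\emptyset$, we have the model of \cite{Wu} with a spherical core covered by gas.

\begin{theorem}\label{thm1}
Suppose two planets have the same angular velocity, and $V_1=V_2$ outside some ball. Then
\begin{enumerate}
\item $D_1=D_2$ and $f_1=f_2$.
\item If $f_1$ is not constant, then $K_1=K_2$, the cores have the same mass, and $\rho_1=\rho_2$ outside the core.
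\item If $f_1$ is constant, then the excess masses $(\rho_{K_j}-f_1)|K_j|$, $j=1,2$, are equal.
\end{enumerate}
\end{theorem}

By Newton's theorem on spherical shells, nothing more about the core can be read from outside.

For $k>0$, replacing $(\rho,\Omega^2,u,f(w))$ by $(k\rho,k\Omega^2,ku,kf(w/k))$ gives another planet with the same surface. Our second result says that this is the only additional freedom when nothing but the surface is known.

\begin{theorem}\label{thm2}
Suppose two planets have $D_1=D_2$, and rescale the second with $k=\Omega_1^2/\Omega_2^2$. Then $V_1=V_2$ outside $D_1$, and the conclusions of Theorem \ref{thm1} hold. In particular, the surface determines $\Omega^2/M$, where $M$ is the total mass.
\end{theorem}

\begin{theorem}\label{thm3}
If the surface of a planet is an ellipsoid, then the planet has no core and has constant density. Thus it is a Maclaurin spheroid.
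\end{theorem}

The classical theorems of Hamy and Volterra in this direction assume that all surfaces of equal density are ellipsoids \cite{Wa}. The statement for the outer surface alone is associated in geodesy with Ledersteger, and the arguments for it that we know use expansions in the flattening \cite{Mo}.

These are uniqueness theorems for exact data, and we make no claim about stability. Condition \eqref{f1} allows arbitrarily steep transitions of density, but it excludes jumps inside the gas. The problem remains open for such equations of state.

Sections \ref{sec:eq}--\ref{sec:an} construct the curve $\Gamma$ and the point $P$ for a single planet. Theorem \ref{thm1} is proved in section \ref{sec:grav}, and Theorems \ref{thm2} and \ref{thm3} in section \ref{sec:shape}.

\section{Properties of the Equilibrium}\label{sec:eq}

Replacing $\rho$ in $K$ by $\rho_K$ does not change $V$ outside $K$, so we assume that the core is homogeneous. Let $a$ be its radius, with $a=0$ if $K=\emptyset$. Place the origin at the center of $K$, or at the center of mass if $K=\emptyset$.

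The function $u$ belongs to $W^{2,q}_{loc}$ for all $q<\infty$, solves $\Delta u=2\Omega^2-4\pi\rho$, and is analytic off $\partial D\cup\partial K$. Near $\partial D$ we have $D=\{u>0\}$ and $\rho=f(u)$. Since $u$ cannot be subharmonic in $D$, (P3) gives $\Delta u<0$ in $K$. The minimum principle and Hopf's lemma then give $u>0$ on $K$.

The first lemma is Lichtenstein's symmetry theorem \cite{Lich}. We include a proof by moving planes because of the core.

\begin{lemma}\label{lem:sym}
The functions $\rho$ and $\chi_D$ are even in $z$ and non-increasing in $|z|$.
\end{lemma}

\begin{proof}
Let $w=u\chi_D$, and let $\x^m$ be the reflection of $\x$ in the plane $z=m$. Call $m\ge0$ good if $w(\x^m)\ge w(\x)$ for $z>m$. By (P3), this implies $\rho(\x^m)\ge\rho(\x)$ for $z>m$. If $m>0$, equality cannot hold almost everywhere, by the choice of origin. The integral defining $V$ then gives
\begin{equation}\label{mp}
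V(\x^m)>V(\x)\text{ for }z>m,\qquad V_z<0\text{ for }z=m .
\end{equation}
Let $[m_0,\infty)$ be the largest half line of good values, and suppose $m_0>0$. The quotient $(V(\x^m)-V(\x))/(z-m)$ is continuous up to $z=m$. Hence on a large cylinder containing $D$, \eqref{mp} holds for all $m\geq m_0-\epsilon$, for some $\epsilon\in(0,m_0)$.

Take such an $m$ and a point $\x\in D$ with $z>m$. Let $(s,t)$ be the component of $D$ containing $\x$ on its vertical line. Along this line $u(s)=u(t)=0$, and $u$ decreases strictly on $[m,t]$, so $s<m$. If $s>2m-t$, then $0=u(s)>u(2m-s)>0$, which is absurd. Thus $\x^m\in D$ and $w(\x^m)>w(\x)$. So $m$ is good, a contradiction. Hence $m_0=0$. The same argument applies from below.
\end{proof}

By (P1), the equatorial section of $D$ is therefore a disc $r<R$. Moreover $D\subset\{r<R\}$, and $u_r(R,0)<0$.

Next we need analyticity along the surface, where $f$ is singular. We use Angenent's parameter trick \cite{An}, as Constantin and Escher \cite{CE} did for streamlines of water waves.

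\begin{lemma}\label{lem:tang}
Let $h\in W^{2,4}$ solve an elliptic equation
\[
\textstyle\sum a_{jk}(s,t,h,\nabla h)\,\partial_{jk}h=b(s,t,h,\nabla h)
\]
near the origin of the $(s,t)$-plane. Suppose the $a_{jk}$ are analytic. Suppose $b$ is bounded, measurable in $s$, and holomorphic in its other arguments on a fixed complex neighborhood of their values at the origin. Then $h$ and $h_s$ extend continuously to small real $s$ and small complex $t$, are holomorphic in $t$, and still satisfy the equation.
\end{lemma}

\begin{proof}
The linearization at $h$ has continuous leading coefficients and lower order coefficients in $L^4$. On a small enough disc it is therefore an isomorphism from $W^{2,4}\cap W^{1,4}_0$ to $L^4$. Let $\chi$ be a cutoff function in this disc, equal to $1$ near the origin, and put $h_\tau(s,t)=h(s,t+\tau\chi(s,t))$ for small real $\tau$.

The function $h_\tau$ depends continuously on $\tau$ in $W^{2,4}$, and has the boundary values of $h$. Since $s$ has not been changed, the transformed equation is given by a map into $L^4$ that is analytic in $(\tau,h_\tau)$. By the implicit function theorem, $\tau\mapsto h_\tau\in W^{2,4}\subset C^1$ is analytic. Now use $h(s,\tau)=h_\tau(s,0)$ for small $s$. The equation, solved for $h_{ss}$ and integrated in $s$, extends to complex $t$ by the identity theorem.
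\end{proof}

We apply the lemma at two points. Near $(R,0)$, solve $u(r,z)=w$ for $r=h(w,z)$. Then
\begin{equation}\label{hodo}
(1+h_z^2)h_{ww}-2h_wh_zh_{wz}+h_w^2h_{zz}=\frac{h_w^2}{h}+\big(4\pi f(w)-2\Omega^2\big)h_w^3,
\end{equation}
and we take $(s,t)=(w,z)$. Near $(a,0)$, if $a>0$, we apply it to $u$ itself, with $s=|\x|-a$ and $t$ the latitude. In both cases the solution is even in $t$. In particular $|V_z|\le C|z|$ on $\overline D$.

\begin{lemma}\label{lem:obl}
$zV_r-rV_z\ge0$ for $r,z>0$. Consequently $u$ increases strictly from pole to equator on every sphere centered at the origin.
\end{lemma}

\begin{proof}
In the half space $z>0$, $\mu=-\partial_z\rho$ is a non-negative measure, and
\[
-V_z(\x)=\int G(\x,\x')\,d\mu(\x'),\qquad G(\x,\x')=\frac1{|\x-\x'|}-\frac1{|\x^0-\x'|}.
\]
On bounded sets $G\ge czz'$, so $-V_z\geq cz$ there. Let $L=z\partial_{x_1}-x_1\partial_z$. Then $\zeta=Lu/|V_z|$ is bounded on $\overline D\cap\{z>0\}$. Since $L$ is tangent to $\partial K$, the chain rule gives $L\rho=\zeta\mu_0$, where $\mu_0$ is the restriction of $\mu$ to the complement of $K$.

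Rotations commute with the Laplacian, and $L\rho$ is odd in $x_1$ and in $z$. Thus in $Q=\{x_1>0,\ z>0\}$,
\[
LV=\int_QG_Q\,\zeta\,d\mu_0,
\]
where $G_Q$ is the Green function of $Q$, with $0\le G_Q\le G$. Suppose $\inf_{Q\cap\overline D}\zeta=-m<0$. The part of $\mu$ in $x_1<0$ contributes at least $cz$ to $|V_z|$, and $|V_z|\leq Cz$. Hence on $Q\cap\overline D$,
\[
Lu=LV+\Omega^2x_1z\ge-m\int_QG\,d\mu\ge-m(1-\epsilon)|V_z|
\]
for some $\epsilon>0$. This contradicts the definition of $m$. So $\zeta\ge0$ on $Q\cap\overline D$, and $LV\ge0$ in $Q$.
\end{proof}

\section{Hyperbolic Formulation}\label{sec:hyp}

We now put $z=iy$ near each point $(r_0,0)$ with $r_0>0$. If $r_0\ne a,R$, we take $u(r,iy)$. If $r_0=R$, we invert $r=h(w,iy)$ for $w$. If $r_0=a$, we give the latitude imaginary values. In each case we get a real $C^{1,1}$ function of $(r,y)$, even in $y$, which we call the \emph{local continuation} and still denote by $u$. We define $V$ from it by \eqref{bern}. Then
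\begin{equation}\label{wave}
V_{yy}-V_{rr}-\frac1rV_r=4\pi\rho .
\end{equation}
Here $\rho=\rho_K$ where $r^2-y^2<a^2$, $\rho=0$ to the right of the curve $r=h(0,iy)$, and $\rho=f(u)$ in between. On $y=0$ the new $V$ agrees with the physical potential on the equatorial plane. Derivatives in $z$ will always refer to the physical potential.

Introduce
\[
\xi=r-y,\qquad\eta=r+y,\qquad\vp=\sqrt r\,V,\qquad\vp_0(r)=\sqrt r\,V(r,0).
\]
Equation \eqref{wave} becomes
\begin{equation}\label{char}
\vp_{\xi\eta}=-F,\qquad F=\frac{\vp}{16r^2}+\pi\sqrt r\,\rho .
\end{equation}
Together with the initial conditions, this reads
\begin{equation}\label{int}
\vp(\xi,\eta)=\frac{\vp_0(\xi)+\vp_0(\eta)}2+\iint_{\xi\le\xi'\le\eta'\le\eta}F\,d\xi'd\eta' .
\end{equation}
We call the domain of integration the \emph{past} of $(\xi,\eta)$. The Cauchy-Kovalevskaya theorem and uniqueness for \eqref{char} give the following fact.
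\begin{itemize}
\item[(CK)] Where $F$ is an analytic function of $(\xi,\eta,\vp)$, a $C^1$ solution with analytic Cauchy data on a non-characteristic analytic curve is analytic near that curve.
\end{itemize}
Applying this on the curves $s=\text{const}$ of Lemma \ref{lem:tang}, we see that the local continuation is analytic off the two curves $\xi\eta=a^2$ and $r=h(0,iy)$.

For $0\le e<R$ let $\cU_e=\{e<\xi\le\eta\}$. A \emph{continuation to depth $e$} consists of $\vp\in C^1(\cU_e)$, equal to the local continuation near $\xi=\eta=R$, and a $C^1$ curve
\[
\Gamma=\{\eta=H(\xi),\ e<\xi\le R\},\qquad H(R)=R,
\]
with the following properties.
\begin{enumerate}[(i)]
\item $u>0$ for $\xi\le\eta<H(\xi)$. On $\Gamma$ we have $u=0$, $u_\xi<0$, $u_\eta<0$ and $\xi\eta>a^2$.
\item Equation \eqref{int} holds with $\rho=\rho_K$ for $\xi\eta<a^2$, with $\rho=0$ in the vacuum region
\[
\cV=\{(\xi,\eta)\in\cU_e:\ \xi\ge R\ \text{ or }\ \eta\ge H(\xi)\},
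\]
and with $\rho=f(u)$ elsewhere.
\end{enumerate}
Note that $H'=-u_\xi/u_\eta<0$.

\begin{lemma}\label{lem:ext}
A continuation to some depth $e<R$ exists. Suppose a continuation to depth $e>0$ has $H$ bounded, extends in $C^1$ to $\xi=e$, and satisfies \emph{(i)} on that line. Then it extends uniquely to a smaller depth.
\end{lemma}

\begin{proof}
For the first assertion, use the local continuation in the triangle $R-\delta<\xi\le\eta\le R+2\delta$. For larger $\eta$, equation \eqref{int} is a linear Volterra equation.

For the second, choose an interval $I$ around $H(e)$ on which $u_\eta(e,\cdot)\le-2c<0$. We work in the strip $e-\delta\le\xi\le e$, $\xi\le\eta\le\max I$. Consider the continuous functions $\vp$ that are within $\epsilon$ of $\vp(e,\max\{\eta,e\})$, and for which each $u(\xi,\cdot)$ decreases at a rate at least $c$ on $I$. This set is closed under uniform convergence. For small $\epsilon$ and $\delta$, the first zero $H(\xi)$ of $u(\xi,\cdot)$ lies inside $I$, and it defines $\rho$ as in (ii). Since $F$ is bounded, the right side of \eqref{int} maps the set into itself if $\delta$ is small.

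Let two members of the set satisfy $|u-\tilde u|\le d$. Since $f$ is monotone,
\[
\int_I|\rho-\tilde\rho|\,d\eta\le\int_I\big(f(u+d)-f(u-d)\big)\,d\eta\le\frac{Cd}c .
\]
To the left of $I$, $u$ is bounded away from zero, and $f$ is Lipschitz on its range. The map is therefore a contraction for small $\delta$.

For the fixed point, $F$ has at most two discontinuities on each line $\xi=\text{const}$, so $\vp_\xi$ is continuous. Hence $u_\xi<0$ near $(e,H(e))$, and $H$ is strictly decreasing. It follows in the same way that $\vp_\eta$ is continuous. For $\eta>\max I$ the equation is linear again.
\end{proof}

From now on we work with the maximal continuation, and denote its depth by $E\ge0$. By uniqueness, it agrees with the local continuation near $y=0$.

\section{Existence of a Characteristic Point}\label{sec:P}

The oblateness of Lemma \ref{lem:obl} turns into monotonicity along Lorentz boosts.

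\begin{lemma}\label{lem:boost}
The function $W=yu_r+ru_y=\eta u_\eta-\xi u_\xi$ satisfies $W\ge\Omega^2ry$ in $\cU_E$.
\end{lemma}

\begin{proof}
Near $y=0$, $W/y$ is the continuation of $(zu_r-ru_z)/z$. By Lemmas \ref{lem:tang} and \ref{lem:obl}, it is continuous up to $y=0$, where it equals $\Omega^2r+\ell(r)$ with $\ell\ge0$. So $W>0$ for small $y>0$, locally uniformly in $r$.

Regard $V$ and $\rho$ as functions of $(x_1,x_2,y)$, so that \eqref{wave} reads $\Box V=4\pi\rho$ in two space dimensions. The field $Y=y\partial_{x_1}+x_1\partial_y$ commutes with $\Box$, and acts on these functions as $(x_1/r)(y\partial_r+r\partial_y)$. Extend $YV=(x_1/r)(W-\Omega^2ry)$ by zero to $y<0$. Then
\begin{equation}\label{boxY}
\Box\,YV=4\pi\chi_{\{y>0\}}Y\rho+\frac{x_1}r\,\ell(r)\,\delta(y).
\end{equation}

Take a point $(r_0,y_0)$ of $\cU_E$. Since $r_0>y_0$, the part in $y\geq0$ of the backward light cone of $(r_0,0,y_0)$ lies in $x_1>0$. It projects into the past of $(r_0,y_0)$. Suppose that $W>0$ in this past for $0<y<y_0$. Then $\rho$ is non-decreasing along the hyperbolas $\xi\eta=\text{const}$ as $y$ increases. Indeed, these do not cross the boundary of the core, $f$ is non-decreasing, and $\Gamma$ can only be crossed from vacuum to gas. So the right side of \eqref{boxY} is non-negative in the open cone. The forward fundamental solution of $\Box$ in two space dimensions is non-negative. Hence $YV\ge0$ in the cone, and $W(r_0,y_0)\ge\Omega^2r_0y_0$.

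In particular, the past of a point cannot contain a zero of $W$ with least positive $y$. Thus $W>0$ for all $y>0$, and the estimate holds everywhere.
\end{proof}

On $\Gamma$ we have $(\xi H)'=W/u_\eta\le0$. Therefore
\begin{equation}\label{arc}
\xi H(\xi)\ge R^2,\qquad H'\le-H/\xi\le-1,\qquad V_y=u_y=(1+H')u_\eta\ge0\quad\text{on }\Gamma .
\end{equation}

\begin{lemma}\label{lem:vac}
Let $U\in C^1(\cV)$ solve \eqref{wave} with $\rho=0$, with $U_y=0$ and $U=U_0(r)$ on $y=0$. Suppose that $U_0'<0$ for $r\ge R$, and that $U_0$ is smooth with $U_0''+U_0'/r\ge0$ for $r>R$. Suppose also that $U_y\ge0$ at every point of $\Gamma$ where $U_\eta\le0$. Then in $\cV$
\begin{equation}\label{vac}
U_y\ge0,\qquad rU_\eta\le\tfrac12\eta\,U_0'(\eta)<0 .
\end{equation}
\end{lemma}

\begin{proof}
If $(\xi,\eta)\in\cV$, the segment from this point to $(\eta,\eta)$ lies in $\cV$. Integrating \eqref{char} along it gives
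\begin{equation}\label{incoming}
\partial_\eta(\sqrt r\,U)=\tfrac12\big(\sqrt\eta\,U_0(\eta)\big)'+\int_\xi^\eta\frac{\sqrt r\,U}{16r^2}\,d\xi' .
\end{equation}
Thus $U_\eta$ is $C^1$ in $\cV\cap\{\eta>R\}$. With $\psi=\sqrt r\,U_y$, the equation yields
\begin{equation}\label{two}
\psi_\eta=\frac{\sqrt\eta}2\Big(U_0''(\eta)+\frac{U_0'(\eta)}\eta\Big)+\int_\xi^\eta\frac\psi{16r^2}\,d\xi',\qquad
\partial_\xi(rU_\eta)=\frac14U_y .
\end{equation}
Suppose $U_\eta\le0$ on $\Gamma\cap\{\eta\le\eta_0\}$, so that $\psi\ge0$ there. Integrate the first identity in $\eta$, starting from $\Gamma$ or from $y=0$. Gronwall's inequality for the negative part of $\psi$ gives $\psi\ge0$ in $\cV\cap\{\eta\le\eta_0\}$. The second identity then gives \eqref{vac} for $\eta\le\eta_0$. Since $U_\eta<0$ at the initial point of $\Gamma$, it cannot have a first zero on $\Gamma$. So $\eta_0$ may be taken arbitrarily large.
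\end{proof}

The lemma applies to $U=V$. Indeed, $V_r(r,0)<0$ for $r\geq R$ because all the mass lies in $r\le R$. Also $V_{rr}+V_r/r=-V_{zz}\ge0$ on the equatorial plane by Lemma \ref{lem:sym}, and \eqref{arc} gives the condition on $\Gamma$.

\begin{lemma}\label{lem:convex}
$u_{\eta\eta}\ge\Omega^2/4$ in $\cV\cap\{\eta>R\}$.
\end{lemma}

\begin{proof}
By \eqref{vac}, $V_r=2V_\eta-V_y<0$. Differentiating the equation $4V_{\xi\eta}=-V_r/r$, we find
\[
\partial_\xi(\sqrt r\,V_{\eta\eta})=\frac{3V_r}{16r^{3/2}}<0 .
\]
At $\xi=\eta$ we have $4V_{\eta\eta}=-V_r/r-2V_{zz}>0$. Hence $V_{\eta\eta}>0$ for $\xi\le\eta$. Finally, $u_{\eta\eta}=V_{\eta\eta}+\Omega^2/4$.
\end{proof}

\begin{prop}\label{prop:P}
We have $E>0$ and $\eta_*=H(E+)<\infty$, and $u$ extends in $C^1$ to the line $\xi=E$. On this line, $u>0$ for $\eta<\eta_*$ and $u\ge0$ for $\eta\ge\eta_*$. At $P=(E,\eta_*)$,
\[
u=0,\qquad u_\eta=0,\qquad\kappa:=-u_\xi>0 .
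\]
Near $P$ the curve $\Gamma$ is given by
\begin{equation}\label{parab}
\xi-E=X(\eta_*-\eta),\qquad X(t)=bt^2(1+o(1)),\quad b>0 .
\end{equation}
\end{prop}

\begin{proof}
Since $H'\le-1$, the segment from a point $(r,y)$ of $\Gamma$ down to $(r,0)$ lies in $\cV$. By \eqref{vac},
\begin{equation}\label{bound}
-\lambda-\tfrac12\Omega^2r^2=V(r,y)\ge V(r,0)>0\quad\text{on }\Gamma .
\end{equation}
As $\Omega\ne0$, the curve $\Gamma$ is bounded. Thus $\eta_*<\infty$, and $E\ge R^2/\eta_*$ by \eqref{arc}.

Next we exclude blow-up. Since $\vp_0>0$ and $\rho\ge0$, \eqref{int} gives $\vp>0$ and $F>0$. By \eqref{bound}, $\vp$ is bounded on $\Gamma$. So the integral of $F$ over the past of a point of $\Gamma$ is bounded, and $F$ is integrable on $\{E<\xi\le\eta\le\eta_*\}$. By \eqref{int} again, $\vp$ is bounded on this triangle, and hence so is $\rho$. For $\eta>\eta_*$ the equation is linear. Differentiating \eqref{int} and using dominated convergence, we get the $C^1$ extension.

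On the line $\xi=E$ we have $u(E,E)>0$. A point with $E<\eta<\eta_*$ is reached along a hyperbola $\xi\eta=\text{const}$ from nearby points of $\cU_E$ where $u>0$. By Lemma \ref{lem:boost}, $u>0$ at that point too. At $P$ we have $u=0$, $u_\eta\le0$ and $W>0$, so $u_\xi<0$. Also $E\eta_*\geq R^2>a^2$. If $u_\eta(P)<0$, Lemma \ref{lem:ext} would contradict maximality. So $u_\eta(P)=0$, and Lemma \ref{lem:convex} gives $u\geq 0$ for $\eta\ge\eta_*$.

By \eqref{incoming}, $u_\eta$ is $C^1$ in $\overline\cV$ near $P$. Along $\Gamma$ we have $d\xi/d\eta=-u_\eta/u_\xi\to0$, so the derivative of $u_\eta$ with respect to $\eta$ along $\Gamma$ tends to the vacuum value $u_{\eta\eta}(P)>0$. This proves \eqref{parab} with $b=u_{\eta\eta}(P)/2\kappa$.
\end{proof}

For a Maclaurin spheroid with semi-axes $R>c$, the curve $\Gamma$ lies on $r^2/R^2-y^2/c^2=1$, and $E=\sqrt{R^2-c^2}$ is the radius of the focal circle.

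\section{Analyticity of the Continued Surface}\label{sec:an}

Since $u>0$ on the segment $\{\xi=E,\ E\le\eta<\eta_*\}$, Picard iteration extends the solution a little across every initial part of this segment. Let $\cU$ be the resulting enlargement of $\cU_E$. We take it to be relatively open in $y\geq0$ and to contain the past of each of its points. It does not contain $P$.

\begin{prop}\label{prop:an}
The curve $\Gamma$ is analytic, and $u$ is analytic in $\cU$ off $\Gamma$ and the hyperbola $\xi\eta=a^2$.
\end{prop}

\begin{proof}
Call a point regular if the assertion holds in a neighborhood of it. Points on $y=0$ are regular by section \ref{sec:hyp}. If some point is not regular, we minimize $y$ among the irregular points in its past. This gives an irregular point $B$ whose past contains no other. We show that $B$ is regular after all.

Suppose first that $B\in\Gamma$. Take $C=(\xi_C,\eta_C)\in\Gamma$ with $s_0=\xi_C-\xi_B>0$ small, and take $\delta$ slightly larger than $s_0$. For $0\le s,t\le\delta$ put
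\[
p(s)=\xi_C-s,\qquad q(t)=H(p(t)),\qquad\psi(s,t)=\vp(p(s),q(t)).
\]
Then $\Gamma$ is the diagonal, and the gas lies in $s>t$. The sides $s=0$ and $t=0$ consist of regular points. So the functions
\[
\alpha(\xi)=\vp(\xi,\eta_C),\qquad\beta(\eta)=\vp(\xi_C,\eta)-\vp(C)
\]
are analytic on these sides, except possibly at $C$. Write $u=\Theta(\xi,\eta,\vp)$, where $\Theta=\vp/\sqrt r+\frac12\Omega^2r^2+\lambda$. Then
\begin{equation}\label{goursat}
\begin{aligned}
&\psi(s,t)-\alpha(p(s))-\beta(q(t))+\int_0^s\!\!\int_0^tF\,p'q'=0,\\
&\Theta\big(p(t),q(t),\psi(t,t)\big)=0 .
\end{aligned}
\end{equation}
In $F$ we write $\rho=\chi_{\{s>t\}}f\big((s-t)m(s,t)\big)$, where $m$ is the mean value of $\partial_\sigma\big[\Theta(p(\sigma),q(t),\psi(\sigma,t))\big]$ over $t\leq\sigma\leq s$.

The function $m$ is close to $-u_\xi(B)>0$, and in the sup norm it depends analytically on $(p,q,\psi)\in C^1$. By \eqref{f2}, $f$ is bounded and holomorphic in a sector at the origin. Hence $Fp'q'$, as a bounded function continuous off the diagonal, depends analytically on $(p,q,\psi)\in C^1$. Its derivative is bounded independently of $\delta$. The double integral maps such functions into $C^1$ with norm $O(\delta)$.

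Let $\chi\in C_c^\infty(0,\delta)$ equal $1$ near $s_0$ and vanish on $[0,s_1]$, where $s_1>0$. Compose $p$, $q$ and both arguments of $\psi$ with $s\mapsto s+\tau\chi(s)$. This gives solutions $(p_\tau,q_\tau,\psi_\tau)$ of \eqref{goursat} that depend continuously in $C^1$ on small real $\tau$, with $p_\tau=p-\tau\chi$.

Let $\mathcal X$ be the space of pairs of $C^1$ functions $(\dot q,\dot\psi)$ vanishing on $[0,s_1]$ and $[0,s_1]^2$ respectively. Perturbations in $\mathcal X$ do not move the arguments of $\alpha$ and $\beta$ near $C$. So the left sides of \eqref{goursat}, evaluated at $(p_\tau,q+\dot q,\psi+\dot\psi)$, define an analytic map from a neighborhood of zero in $\R\times\mathcal X$ to $\mathcal X$. Up to an operator of norm $O(\delta)$, their derivatives in $(\dot q,\dot\psi)$ are
\[
\dot\psi-\beta'(q)\dot q\qquad\text{and}\qquad\Theta_\eta\dot q+\Theta_\vp\dot\psi(t,t).
\]
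The side $s=0$ lies in $\cV$, so $\beta''$ is bounded by \eqref{incoming}. Moreover $\Theta_\eta+\Theta_\vp\beta'$ is close to $u_\eta(B)\ne0$. This linear map therefore has an inverse that is bounded independently of $\delta$. For small $\delta$, the implicit function theorem shows that $(q_\tau,\psi_\tau)$ is analytic in $\tau$.

Thus $q$ is analytic near $s_0$, and $\psi$ and $\nabla\psi$ are analytic along the lines $s-t=\text{const}$ near $(s_0,s_0)$. Applying (CK) on those lines with $s\neq t$, we conclude that $B$ is regular.

If $B$ lies on $\xi\eta=a^2$, take $C$ on this hyperbola and $q=a^2/p$. Now $q_\tau$ is explicit, and $F$ is an analytic function of $(p,q,\psi)$ on each side of the diagonal. The same argument applies, with $\psi$ as the only unknown and only the first equation in \eqref{goursat}. If $B$ lies on neither curve, take $q(t)=\eta_C+t$, and use independent parameters for $s$ and $t$. This gives the analyticity of $\psi$ directly.
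\end{proof}

\begin{lemma}\label{lem:same}
If the surfaces of two planets coincide near the equator, then they have the same curve $\Gamma$ and the same point $P$.
\end{lemma}

\begin{proof}
Both curves begin as $r=h(0,iy)$. By Proposition \ref{prop:an}, $H_1=H_2$ wherever both are defined. Since $H_j'\to-\infty$ as $\xi\downarrow E_j$, we must have $E_1=E_2$.
\end{proof}

\section{Uniqueness for Given Gravity Field and Rotation}\label{sec:grav}

Fix a planet, and label its data by the index $1$. Near its point $P$ we use the coordinates $s=\xi-E$ and $t=\eta_*-\eta$. For small $t_0>0$ the set
\[
\mathcal G=\{0\le t\le t_0,\ 0\le s\le X(t)\}
\]
does not meet the core. By Proposition \ref{prop:an}, $\vp_1$ is smooth in $\mathcal G\cap\{s<X(t)\}$, including the side $s=0$.

\begin{lemma}\label{lem:key}
Let $f_2$ either satisfy \eqref{f1} and \eqref{f2}, or vanish identically. Let $\vp_2\in C^1(\mathcal G)$ be smooth where $s<X(t)$, and solve \eqref{char} there with
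\[
\rho=f_2(u_2),\qquad u_2=\vp_2/\sqrt r+\tfrac12\Omega^2r^2+\lambda_1 .
\]
If $v=\vp_1-\vp_2$ and $\nabla v$ vanish on $\Gamma\cap\mathcal G$, then $f_1=f_2$, and $v=0$ in $\mathcal G$ near $P$.
\end{lemma}

\begin{proof}
Let $g=f_1-f_2$. By \eqref{f2} and Cauchy's estimates, $|f_j^{(k)}(w)|\le C_kw^{-k}$ for small $w>0$. Collecting equal powers of $w$, we see that either $g\equiv0$, or
\begin{equation}\label{g}
g(w)=g_0w^\gamma(1+o(1)),\qquad|g^{(k)}(w)|\le C_kw^{\gamma-k},
\end{equation}
with $g_0\ne0$ and $\gamma\ge0$. Subtracting the two equations gives
\begin{equation}\label{diff}
v_{st}=cv+\pi\sqrt r\,g(u_1),\qquad c=\frac1{16r^2}+\pi\int_0^1f_2'\big(u_2+\theta(u_1-u_2)\big)\,d\theta .
\end{equation}
Put $d=X(t)-s$. Near $P$, both $u_1$ and $u_2$ equal $\kappa d(1+o(1))$. After decreasing $t_0$, we therefore have $|c|\le C/d$.

We first integrate \eqref{diff} starting from $\Gamma$. Let $m(t)$ be the maximum of $|v_s(\cdot,t)|$ on $[0,X(t)]$. Then $|v|\le d\,m(t)$, so $|cv|\le Cm(t)$. If $g\equiv0$, we get $m(t)\le C\int_0^tm$, and hence $v=0$. It remains to rule out \eqref{g}. In that case $m(t)\le C\int_0^tm+Ct^{2\gamma+1}$, so
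\begin{equation}\label{size}
m(t)\le Ct^{2\gamma+1},\qquad|v|\le Ct^{2\gamma+3}.
\end{equation}
The term $cv$ thus contributes only $O(t^{2\gamma+2})$ to $v_s$. By \eqref{parab} and \eqref{g}, as $t\to0$,
\begin{equation}\label{limit}
t^{-2\gamma-1}v_s(bt^2\sigma,t)\longrightarrow C_0J(\sigma),\qquad J(\sigma)=\int_{\sqrt\sigma}^1(\tau^2-\sigma)^\gamma\,d\tau,
\end{equation}
boundedly for $0<\sigma<\frac14$. Here $C_0=\pi\sqrt{r(P)}\,g_0(\kappa b)^\gamma\ne0$.

We next integrate in the opposite direction, starting from $t=t_0$. We work in the region $0\le s\le X(t)/2$, which is preserved when $t$ increases. There $u_j$ is comparable to $t^2$, and all derivatives are bounded on $t=t_0$. We claim that
\begin{equation}\label{symb}
|\partial_s^ku_j|\le C_kt^{2-2k},\qquad k\ge0 .
\end{equation}
This is clear for $k=0,1$. If it holds up to order $k$, the chain rule gives
\[
|\partial_t\partial_s^{k+1}\vp_j|=|\partial_s^kF_j|\le Ct^{-2k},
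\]
and integration in $t$ proves it for $k+1$. It follows that
\begin{equation}\label{coef}
|\partial_s^kc|\le C_kt^{-2-2k},\qquad\big|\partial_s^k\big(\sqrt r\,g(u_1)\big)\big|\le C_kt^{2\gamma-2k}.
\end{equation}

Fix an integer $N>\gamma+\frac32$, and let $m_N(t)$ be the maximum of $|\partial_s^Nv(\cdot,t)|$ on $[0,X(t)/2]$. Interpolating with \eqref{size} on this interval, we get
\[
|\partial_s^kv|\le C\big(t^{2\gamma+3-2k}+t^{2N-2k}m_N(t)\big),\qquad0\le k\le N .
\]
Apply $\partial_s^{N-1}$ to \eqref{diff}, use \eqref{coef}, and integrate. This gives
\[
m_N(t)\le C+C\int_t^{t_0}\big(m_N(\tau)+\tau^{2\gamma+2-2N}\big)\,d\tau .
\]
By Gronwall's inequality, $m_N(t)\le Ct^{2\gamma+3-2N}$. So the derivative of order $N-1$ in $\sigma$ of the left side of \eqref{limit} is uniformly bounded. Hence $J^{(N-1)}$ is bounded on $(0,\frac14)$.

On the other hand,
\[
J(\sigma)=\frac12\int_0^{1-\sigma}w^\gamma(w+\sigma)^{-1/2}\,dw .
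\]
The part with $w>\frac12$ is smooth at $\sigma=0$. The derivative of order $N-1$ of the remaining part is a nonzero multiple of $\int_0^{1/2}w^\gamma(w+\sigma)^{1/2-N}dw$, which tends to infinity as $\sigma\to0$. This contradiction shows that $g\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The planets have the same center of mass, and hence the same equatorial plane. By analyticity, $V_1=V_2$ in the unbounded component of the complement of $\overline{D_1}\cup\overline{D_2}$. We shall use the fact that a vacuum solution in $\cV$ is determined by its initial data and its values on $\Gamma$. This follows from \eqref{incoming} and Gronwall's inequality.

Suppose $R_1>R_2$. On the equatorial plane, $u_2$ is convex in $r$ for $r>R_2$, because $V_{rr}=-V_r/r-V_{zz}>0$. Its derivative at $R_1$ equals that of $u_1$, which is negative. Hence $\lambda_2-\lambda_1=u_2(R_1,0)<0$. Near its equator, $\partial D_1$ lies in the level set $u_2=\lambda_2-\lambda_1$. By Proposition \ref{prop:an}, the continuation of $u_2$ keeps this negative value along $\Gamma_1$, as long as $\Gamma_1$ stays in the interior of $\cV_2$.

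The boundary of $\cV_2$ in $y>0$ consists of $\Gamma_2$ and the ray $\xi=E_2$ issuing from $P_2$. On it $u_2\ge0$, by Proposition \ref{prop:P}. So $\Gamma_1$ never reaches this boundary, even at its endpoint $P_1$. Consequently $V_1=V_2$ on $\Gamma_1$, and hence in $\cV_1$. Moreover $V_2$ is an analytic vacuum solution near $P_1$. Lemma \ref{lem:key}, with the zero function as the second equation of state, gives $f_1\equiv0$. This contradicts \eqref{f1}.

By symmetry $R_1=R_2=R$, and then $\lambda_1=\lambda_2$. Near the equator, $u_1=u_2$ for $r\ge\max\{h_1(0,z),h_2(0,z)\}$, so the two surfaces coincide there. By Lemma \ref{lem:same}, the planets have the same $\Gamma$, and so $V_1=V_2$ in $\cV$. Lemma \ref{lem:key} gives $f_1=f_2$, and $u_1=u_2$ on an open set near $P$.

We may assume $a_1\ge a_2$. Both continuations are analytic in the connected set
\[
\{E<\xi<R,\ \xi\le\eta<H(\xi),\ \xi\eta>a_1^2\},
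\]
so they agree there. This set contains an interval of the line $y=0$. The physical functions $u_1$ and $u_2$ therefore agree on a component of $(D_1\setminus K_1)\cap D_2$. This component has no boundary point in $D_1\setminus K_1$, since at such a point $u_2=0<u_1$. Hence it is all of the connected set $D_1\setminus K_1$. By Lemma \ref{lem:sym}, $D_2$ then contains $K_1$ as well. Since $u_2=0$ on $\partial D_1$ and $D_2$ is connected, $D_1=D_2$.

Thus $\rho_1-\rho_2$ is supported in $K_1$, and its potential vanishes outside $K_1$. Its mass and its quadrupole moment are therefore zero. The first fact proves (3). The second gives
\[
\int_{K_1\setminus K_2}f_2(u_2)\,(r^2-2z^2)\,d\x=0 .
\]
If $f_2$ is not constant, it is strictly increasing by \eqref{f1}. By Lemma \ref{lem:obl}, both factors then increase strictly from pole to equator on each sphere. The second factor has mean zero, so the integral over each sphere is positive. Hence $K_1=K_2$, and (2) follows.
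\end{proof}

\section{Uniqueness for Given Surface}\label{sec:shape}

\begin{proof}[Proof of Theorem \ref{thm2}]
After rescaling, $\Omega_1=\Omega_2$. Then $V_1-V_2=\lambda_2-\lambda_1$ on the common surface $\partial D$. If $\lambda_1=\lambda_2$, the maximum principle gives $V_1=V_2$ outside $D$, and Theorem \ref{thm1} applies. Suppose instead that $\lambda_1\ne\lambda_2$, and put
\[
U=\frac{V_1-V_2}{\lambda_2-\lambda_1}.
\]

Outside $D$, the physical function $U$ is the capacitary potential of $D$. Extended by $1$ in $D$, it is the potential of a positive measure on $\partial D$. Hence $U_r(r,0)<0$ for $r\ge R$. For $m>0$, the function $U(\x^m)-U(\x)$ is superharmonic in $\{z>m\}\setminus\overline D$. By Lemma \ref{lem:sym}, it vanishes on the boundary of this set, and it vanishes at infinity. So it is non-negative, and $U_z\le0$ for $z>0$. It follows that $U_{rr}+U_r/r=-U_{zz}\ge0$ on the equatorial plane for $r>R$.

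By Lemma \ref{lem:same}, the planets have the same $\Gamma$ and $P$. The formula for $U$ defines a vacuum solution in $\cV$, which is $C^1$ up to $P$ and equals $1$ on $\Gamma$. On $\Gamma$ we have $U_y=(1+H')U_\eta$, and $H'\le-1$. All the hypotheses of Lemma \ref{lem:vac} hold, and \eqref{vac} gives $U_\eta(P)<0$. But $U$ is constant on $\Gamma$, whose tangent at $P$ is $\partial_\eta$. Thus $U_\eta(P)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The surface is an ellipsoid of revolution. Consider the sphere through its poles, centered at the origin. By Lemma \ref{lem:obl}, $u>0$ on this sphere except at the poles, so the rest of the sphere lies in $D$. Thus the ellipsoid is oblate. Every oblate spheroid bounds a Maclaurin solution \cite{Ch}, which is a planet with constant $f$ and no core. By Theorem \ref{thm2}, the given planet has constant $f$ and zero excess mass. By (P3), its core is empty.
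\end{proof}

\end{document}
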